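\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\w}{\wedge}
\newcommand{\bs}{\backslash}

\begin{document}

\title{An elementary proof of Morita's obstruction to compact manifolds
locally modelled on a homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Morita found two conditions on relative Lie algebra cohomology, each of which
prevents a homogeneous space from being the local model of a compact manifold.
We prove both, in full generality, by one application of Stokes' theorem.
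The algebraic topology in the original proof is replaced by an explicit
primitive of the volume form, obtained by composing finitely many fibrewise
dilations.
\end{abstract}

\section{Introduction}

Let $G$ be a Lie group and $H$ a closed subgroup. One says that a manifold is
locally modelled on $G/H$ when it is assembled from open pieces of $G/H$, glued
by elements of $G$ (see Section~2). The quotients $\Gamma \bs G/H$ by proper and
free actions of discrete subgroups of $G$, known as Clifford--Klein forms, are
of this kind. The following question goes back to T.~Kobayashi.

\begin{prob}[\cite{Kob89}]
For which $G/H$ can such a manifold be compact?
\end{prob}

We refer to \cite{KY05} for a survey and to \cite{KMT26} for recent progress on
Clifford--Klein forms. One line of attack, developed by Kobayashi--Ono
\cite{KO90}, Benoist--Labourie \cite{BL92} and Morita \cite{Mor15},
\cite{Mor}, transports invariant differential forms from $G/H$ to the manifold.
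It led to the theorem below, in which neither $G$ nor $H$ need be reductive.

Throughout, $\g, \h, \fk_H, \fl$ are the Lie algebras of $G, H, K_H, L$, and a
subscript $0$ indicates the identity component of a group. Manifolds are
smooth, nonempty and without boundary.

\begin{thm}[Morita {\cite[Th.~1.2]{Mor}}]\label{thm:main}
Suppose that the closed subgroup $H$ of the Lie group $G$ has finitely many
connected components. Put $N = \dim G/H$, and let $K_H$ be a maximal compact
subgroup of $H$. No compact manifold is locally modelled on $G/H$ if either of
the following holds.

\textup{(1)} $(\Lambda^N (\g/\h)^\ast)^\h \neq 0$ and $H^N(\g, \h; \R) = 0$.

\textup{(2)} The natural map $i: H^N(\g, \h; \R) \to H^N(\g, \fk_H; \R)$ has a
nonzero kernel.
\end{thm}

The purpose of this note is to give a simpler proof. Morita proves (1) first,
and then obtains (2) from a diagram of cohomology groups and the theorem that a
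bundle with contractible fibre has the cohomology of its base. We use neither
that theorem nor the cohomology of any manifold. Each hypothesis provides an
equation $\Phi = d\Psi$, where $\Phi$ is a volume form and $\Psi$ lives on a
bundle with fibre $\R^q$. Shrinking the fibres to points, one chart at a time,
turns $\Psi$ into a primitive of $\Phi$ on a compact manifold, which is absurd.

Besides Stokes' theorem, the only result we quote is the classical
decomposition of a Lie group (Fact~\ref{fact:CMIM}), which the original proof
also uses. The two proofs are compared in Section~4, where the sources of the
ideas are given. Section~5 contains examples.

\section{Preliminaries}

In this section we fix the definitions and state the structure theorem.

For a subalgebra $\fl$ of $\g$, the cohomology $H^\bullet(\g, \fl; \R)$ is that
of the complex
\[
C^p(\g, \fl) = (\Lambda^p (\g/\fl)^\ast)^\fl .
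\]
We view its elements as left-invariant forms on $G$, so that its differential
is the exterior derivative. If $\fl$ is the Lie algebra of a closed connected
subgroup $L$, they are exactly the left-invariant forms that descend to $G/L$.

As in \cite[\S 2]{Mor}, a manifold $M$ is \emph{locally modelled on $G/H$} if
it is given an open cover $(U_a)$, diffeomorphisms $\phi_a$ from $U_a$ onto
open subsets of $G/H$, and locally constant maps $g_{ab}: U_a \cap U_b \to G$
with
\[
\phi_a = g_{ab}\, \phi_b, \qquad g_{ab}\, g_{bc} = g_{ac}
\]
wherever these expressions are defined. Let $P_a \subset G$ be the preimage of
$\phi_a(U_a)$. Gluing the open sets $P_a$ by the left translations $g_{ab}$
gives a principal $H$-bundle $P \to M$. Left-invariant forms on $G$ are
unaffected by the gluing. Hence, for a closed connected subgroup $L$ of $H$,
\emph{each element of $C^p(\g, \fl)$ defines a $p$-form on $P/L$}. This is
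compatible with $d$ and with pullback by $P/L \to P/L'$ for $L \subset L'$,
since these maps are locally the projections $G/L \to G/L'$.

\begin{fact}[Cartan--Malcev--Iwasawa--Mostow;
{\cite[Ch.~XV, Th.~3.1]{Hoc65}}]\label{fact:CMIM}
Let $K$ be a maximal compact subgroup of a Lie group $H$ with finitely many
connected components. There are linear subspaces $V_1, \dots, V_t$ of $\h$ such
that $(v_1, \dots, v_t, k) \mapsto \exp(v_1) \cdots \exp(v_t)\, k$ is a
diffeomorphism from $V_1 \times \dots \times V_t \times K$ onto $H$.
\end{fact}

Restricting to identity components, we see that $H_0/K_0$ is diffeomorphic to
a Euclidean space.

\section[Proof of Theorem 1.2]{Proof of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:section}
Let $\pi: E \to B$ be a smooth fibre bundle with fibre $\R^q$, whose transition
maps need not be linear. If $B$ is compact, then $\pi$ has a smooth section.
\end{lem}

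\begin{proof}
By compactness, there are trivializations $\pi^{-1}(W_j) \simeq W_j \times \R^q$
over open sets $W_1, \dots, W_n$, and smooth functions $\chi_j$ on $B$ with
compact support in $W_j$, such that the sets $\{\chi_j = 1\}$ cover $B$. Define
a smooth map $r_j: E \to E$ by
\[
r_j(x, v) = \bigl(x, (1 - \chi_j(x))\, v\bigr) \quad \text{over } W_j,
\qquad r_j = \mathrm{id} \quad \text{elsewhere}.
\]
It maps each fibre into itself, and is constant on $\pi^{-1}(x)$ if
$\chi_j(x) = 1$. Therefore $r = r_1 \circ \dots \circ r_n$ sends every fibre
$\pi^{-1}(x)$ to a single point $s(x)$ of that fibre. The section $s$ is smooth
because $s(x) = r(x, 0)$ on $W_j$.
\end{proof}

Both parts of the theorem are instances of the next statement.

\begin{prop}\label{prop:main}
Let $G$, $H$ and $N$ be as in Theorem~\ref{thm:main}, and let $L$ be a closed
connected subgroup of $H$ such that $H_0/L$ is diffeomorphic to $\R^q$ for some
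$q \geq 0$. If
\[
\Phi = d\Psi, \qquad 0 \neq \Phi \in C^N(\g, \h), \quad
\Psi \in C^{N-1}(\g, \fl),
\]
then no compact manifold is locally modelled on $G/H$.
\end{prop}

\begin{proof}
Suppose that $M$ is such a manifold, and let $P \to M$ be its principal
$H$-bundle. Then $B = P/H_0$ is a finite cover of $M$, hence a compact
$N$-manifold. The form defined by $\Phi$ on $B$ vanishes nowhere, being locally
a nonzero invariant form on $G/H_0$. We orient $B$ by it.

The bundle $\pi: P/L \to B$ has fibre $H_0/L \simeq \R^q$, so it has a section
$s$ by Lemma~\ref{lem:section}. On $P/L$ we have $\pi^\ast \Phi = d\Psi$. Thus
$\Phi = s^\ast \pi^\ast \Phi = d(s^\ast \Psi)$ on $B$, and Stokes' theorem gives
\[
0 < \int_B \Phi = \int_B d(s^\ast \Psi) = 0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (1), take $L = H_0$ and any nonzero $\Phi \in C^N(\g, \h)$. It is
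closed because $C^{N+1}(\g, \h) = 0$, and so is exact by hypothesis. In case
(2), take $L = (K_H)_0$, as Fact~\ref{fact:CMIM} allows, and let $\Phi$
represent a nonzero element of $\ker i$. In both cases
Proposition~\ref{prop:main} applies.
\end{proof}

\section{Relation with earlier results}

The closest argument is the original one \cite[\S\S 2--3]{Mor}, which extends
the reductive case \cite{Mor15}. After a reduction to connected $H$, it
introduces homomorphisms from relative Lie algebra cohomology to the de Rham
cohomology of $M$ and of $P/K_H$, shows that the first is injective in degree
$N$, and concludes from the isomorphism
\[
H^N(M; \R) \simeq H^N(P/K_H; \R).
\]
This isomorphism is quoted as a consequence of the contractibility of the
fibre. For Clifford--Klein forms, it is derived from the Leray--Serre spectral
sequence in \cite{Mor15}; the corresponding fact about the bundle
$G/K_H \to G/H$ is derived from Dold's theorem \cite{Dol63} in \cite{Mor17}.

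We have kept three things from that proof: the finite cover $P/H_0$, the passage
to a maximal compact subgroup by Fact~\ref{fact:CMIM}, and the nonexactness of a
volume form. The last of these is already the point of \cite{BL92}, to which
Morita attributes the idea of (1). The cohomological homomorphisms, the
isomorphism above and the separate treatment of the two cases are replaced by
the identity $\Phi = d(s^\ast \Psi)$, with $s$ given by a formula.

The individual tools are not new. The statement of Lemma~\ref{lem:section} is
classical \cite[Ch.~I, Th.~5.7]{KN63}. Composing maps that are each supported
over one chart is a familiar device from the proof of the homotopy invariance of
bundles \cite[Ch.~3, \S 4]{Hus94}. Pulling an invariant form back by a section
is the usual way to define the volume of a representation (see e.g.\
\cite{DLSW}). Tholozan \cite{Tho15} computes the volume of a compact
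Clifford--Klein form by integrating over a cycle in $\Gamma \bs G/K_H$. His work
and \cite{Mor17} give further obstructions for Clifford--Klein forms, which we
do not reprove.

\section{Examples}

In \cite{Mor}, the application to coadjoint orbits splits into two cases,
according to which part of Theorem~\ref{thm:main} is available. With
Proposition~\ref{prop:main} it is enough to write down $\Psi$.

\begin{ex}[{\cite[\S 6]{Mor}}]
Let $H$ be the stabilizer in $G$ of $F \in \g^\ast$. Suppose that $H$ has
finitely many connected components, that $\dim G/H = 2m > 0$, and that $F$
vanishes on $\fk_H \cap [\g, \g]$. Then no compact manifold is locally modelled
on $G/H$.
\end{ex}

\begin{proof}
The form $\omega = dF \in C^2(\g, \h)$ is nondegenerate on $\g/\h$. Choose
$F' \in \g^\ast$ equal to $F$ on $[\g, \g]$ and to $0$ on $\fk_H$. Then
$dF' = \omega$. For $X \in \fk_H$, the Lie derivative of $F'$ along $X$ is
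$\iota(X)\omega = 0$, so $F' \in C^1(\g, \fk_H)$. Apply
Proposition~\ref{prop:main} with $L = (K_H)_0$, $\Phi = \omega^m$ and
$\Psi = F' \w \omega^{m-1}$.
\end{proof}

\begin{rem}
The hypothesis on $H_0/L$ in Proposition~\ref{prop:main} cannot be omitted. For
$G = SU(2)$, $H = U(1)$ and $L = \{1\}$, the area form of $G/H = S^2$ is the
differential of an element of $\g^\ast$, although $S^2$ is compact.
\end{rem}

\begin{rem}
The cocycle condition $g_{ab}\, g_{bc} = g_{ac}$, assumed here as in \cite{Mor},
cannot be omitted either. Let $G$ be the universal cover of $SL(2, \R)$ and
$H \simeq \R$ the preimage of $SO(2)$. Then $K_H$ is trivial and $i$ is the map
$\R \to 0$. Yet every closed oriented hyperbolic surface has an atlas in $G/H$
whose coordinate changes are translations by elements of $G$.
\end{rem}

\end{document}
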